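# Stability of pure Lovelock black holes with a positive cosmological constant in all orders and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all orders $N\ge2$ and dimensions $d$ in which a spherical pure Lovelock black hole with $\Lambda>0$ can be mode stable under tensor, vector and scalar perturbations. Stable black holes exist if and only if $N=2$ and $d\ge7$, or $N=3$ and $d\ge12$, or $N=4$ and $d\ge30$. In particular there are none for $N\ge5$, and none in the critical dimension $d=2N+2$, where a window of stable masses had been inferred from tensor modes. In the remaining cases light black holes are stable, while heavy ones have a growing scalar quadrupole. We give explicit bounds for both regimes and find the exact threshold as $d\to\infty$.

## 1. Introduction

Lovelock's polynomial action [1] is the extension of Einstein gravity to higher dimensions that keeps the field equations of second order. Pure Lovelock gravity retains a single term of order $N$ and a cosmological constant. It has been advocated as the proper gravitational theory in $d=2N+1$ and $d=2N+2$ dimensions [2], and its static black holes are known in closed form [3]. Their stability is a basic test of this proposal.

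Perturbations of a static black hole split into tensor, vector and scalar types [4]. Dotti and Gleiser analysed them in Einstein-Gauss-Bonnet (EGB) gravity [5]. Takahashi and Soda obtained the master equations for every Lovelock theory [6], together with conditions for instability at large multipole number $\ell$ [7]. These eikonal instabilities signal a loss of hyperbolicity [8] and have been studied further in [9, 10]. With a cosmological horizon there is a second mechanism. Cuyubamba, Konoplya and Zhidenko found numerically an $\ell=2$ scalar instability of EGB black holes, whose domain in six dimensions overlaps that of the tensor instability [11]. It was later examined in the $1/d$ expansion [12].

For pure Lovelock gravity in $d=2N+2$, Gannouji and Dadhich [13] showed that the black hole is unstable when $\Lambda=0$, and that for $\Lambda>0$ its tensor modes are stable in a window $M_{\rm cr}<M<M_{\rm ex}$. Taking scalar modes to add no constraint in even dimensions, they concluded that $\Lambda$ stabilizes the black hole. Later work [14] treated $\Lambda=0$, with stability reported for $d\ge3N+1$. To our knowledge the scalar sector with $\Lambda>0$ has not been settled.

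Here we treat all three sectors for $N\ge2$, $d\ge2N+2$, $\Lambda>0$ and spherical horizons, and prove the following.

**(A)** A stable black hole exists if and only if
$$N=2,\ d\ge7,\qquad\text{or}\qquad N=3,\ d\ge12,\qquad\text{or}\qquad N=4,\ d\ge30. \tag{1}$$
In particular every black hole in the window of [13] is unstable.

**(B)** In the cases (1), the black hole is stable below the explicit mass (25) and unstable above an explicit mass smaller than $M_{\rm ex}$.

**(C)** Fix $N\in\{2,3,4\}$ and the ratio $\rho<1$ of the two horizon radii. For all sufficiently large $d$, the black hole is stable if $\sum_{j=1}^{N-1}(2j-1)\rho^{2j}<1$ and unstable if this sum exceeds $1$.

Sections 2 and 3 recall the solutions and the master equations. In Sec. 4 we derive one condition for scalar instability and one for scalar stability, both valid in any Lovelock theory. Section 5 describes the pure Lovelock background, and Sec. 6 establishes (A), (B) and (C). We compare with known results in Sec. 7 and conclude in Sec. 8.

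## 2. Static Lovelock black holes

Put $n=d-2$ and $\nu=d-1$. The static spherical solutions are [15]
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-u,\qquad u=r^2\psi, \tag{2}$$
where $\psi(r)$ solves
$$W(\psi)\equiv\sum_m\hat\alpha_m\psi^m=\frac{M}{r^{\nu}},\qquad M>0. \tag{3}$$
Here $\hat\alpha_m$ are the rescaled couplings. The exterior is the interval $r_h<r<r_c$ between a simple event horizon and a simple cosmological horizon. Subscripts $h$ and $c$ denote values at these horizons.

The perturbations are governed by $T=r^{n-1}\,dW/d\psi$. We assume $T>0$ and $T'>0$ on $[r_h,r_c]$, the second being the no-ghost condition. Then $\psi$ decreases and $0<u\le1$. It is convenient to define
$$g=rf'-2f+2=\frac{\nu M}{T},\qquad \tau=\frac{rT'}{T},\qquad q=2-\frac{TT''}{T'^2}. \tag{4}$$
These satisfy $rg'=-\tau g$ and $\tau^2q=\tau^2+\tau-r\tau'$.

## 3. Master equations and stability

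For each multipole $\ell\ge2$ let
$$k=\frac{\ell(\ell+n-1)}{n},\qquad a=2(k-1)+g,\qquad p=\Big(\frac1a\Big)'=\frac{\tau g}{ra^2}>0. \tag{5}$$
The quadrupole has $k=k_2=2\nu/n>2$. The modes $\ell=0,1$ do not propagate.

By [6], eqs. (4.7), (5.8) and (6.19), each sector reduces to
$$-\Psi_{**}+V\Psi=\omega^2\Psi,\qquad V=\frac{\varphi_{**}}{\varphi}+U, \tag{6}$$
where $*$ denotes $d/dr^*=f\,d/dr$ and
$$
\begin{aligned}
\text{tensor:}\quad&\varphi=r\sqrt{T'},&U&=\frac{nk\,fT''}{(n-2)\,rT'},\\
\text{vector:}\quad&\varphi=\frac1{r\sqrt{T'}},&U&=\frac{n(k-1)\,fT'}{(n-1)\,rT},\\
\text{scalar:}\quad&\varphi=r\sqrt p,&U&=-\frac{kfp'}{rp}.
\end{aligned}\tag{7}
$$
In the last line we used $r\sqrt p\propto r\sqrt{T'}/(aT)$. The linearized field equations contain the couplings only through $T$ and are homogeneous in it. So (7) also holds without an Einstein term.

The potentials decay exponentially as $r^*\to\pm\infty$. Hence the operator in (6) is self-adjoint, and any negative spectrum consists of eigenvalues. Such an eigenvalue gives a mode growing as $e^{|\omega|t}$ that is regular on the future horizons. We call the black hole *stable* if no sector has a negative eigenvalue for any $\ell\ge2$.

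With $\Psi=\varphi\chi$ of compact support, the quadratic form of (6) is $\int\varphi^2(\chi_*^2+U\chi^2)\,dr^*$. As shown in [7], vector modes are therefore stable. Tensor modes are stable if $T''\ge0$ everywhere, and unstable at large $\ell$ otherwise. In the scalar sector the form is
$$Q[\chi]=\int_{r_h}^{r_c}\big(r^2fp\,\chi'^2-krp'\chi^2\big)\,dr,\qquad -\frac{rp'}{p}=\tau\Big(q-\frac{2g}{a}\Big). \tag{8}$$
If $q<0$ somewhere, a function supported there has $Q<0$ for large $k$. This is the scalar eikonal instability of [7]. As stressed in that paper, one cannot conclude stability from $q\ge0$ alone.

To prove instability it suffices to find $\chi$ with $Q[\chi]<0$ that is smooth on the closed interval $[r_h,r_c]$. Indeed, cutting $\chi$ off between $|r^*|=R$ and $|r^*|=2R$ changes $Q$ by $O(1/R)$.

## 4. Two conditions for the scalar sector

### 4.1 A condition for instability

The form (8) can be evaluated exactly on $\chi=\alpha/r-\gamma$, with $\alpha$ and $\gamma$ constant. Since $a=2k-2f+rf'$, we have $\big(f'/(2ra)\big)'=-p(k-f)/r^2$. Together with $(r\chi^2)'=\gamma^2-\alpha^2/r^2$, this gives
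$$r^2fp\,\chi'^2-krp'\chi^2=\Big(\frac{k\gamma^2}{a}+\frac{\alpha^2f'}{2ra}-krp\,\chi^2\Big)'. \tag{9}$$
At a horizon $rf'=g-2=a-2k$. Therefore
$$Q=\left[\frac{g-2}{2a}\Big(\frac{\alpha^2}{r^2}-\gamma^2\Big)-\frac{k\tau g}{a^2}\,\chi^2\right]_{r_h}^{r_c}. \tag{10}$$
The black hole is unstable whenever (10) is negative for some $\alpha,\gamma$.

A useful choice is $\chi_h=a_h$, $\chi_c=a_c$. Put
$$\rho=\frac{r_h}{r_c},\qquad L=\frac{1+\rho}{1-\rho},\qquad D=g_h-g_c>0.$$
Then $\alpha/r+\gamma$ equals $LD-a_c$ at $r_h$ and $LD-a_h$ at $r_c$. Equation (10) becomes
$$Q=k(\tau_hg_h-\tau_cg_c)+kD-\tfrac12LD^2. \tag{11}$$

### 4.2 A condition for stability

We use the S-deformation method [4] with a new deformation. For a positive function $\lambda(r)$ let $b=\lambda a/\tau$ and $\theta=f/(f+b)$. The Appendix shows that
$$r^2fp\,\chi'^2-krp'\chi^2=\frac pf\,(rf\chi'+k\theta\chi)^2-(krp\,\theta\chi^2)'+\frac{kpa\,F}{\tau(f+b)^2}\,\chi^2, \tag{12}$$
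where
$$F=\lambda\big[\lambda aq-(2\lambda-1)g-2\big]+f\left[4\lambda-r\lambda'+\tau\,\frac{(2\lambda-1)(k-1)-u}{2(k-1)+g}\right]. \tag{13}$$
Thus $F\ge0$ implies $Q\ge0$. We may allow $\lambda$ to jump downwards as $r$ increases. At such a point $\theta$ jumps upwards, and the total derivative in (12) contributes a nonnegative term.

If $q\ge0$ and $\lambda\ge1/2$, then (13) is nondecreasing in $k$. So we have the following condition.

> Suppose $q\ge0$. If some piecewise smooth $\lambda\ge1/2$, with only downward jumps, has $F\ge0$ at one value $k=k_0\in(1,k_2]$, then all scalar modes are stable.

For $\lambda=(k_0-1+u)/(2k_0-2)$, the Appendix shows that $F\ge0$ at $k=k_0$ is equivalent to
$$(k_0-1+u)^2(2-q)\le2k_0(k_0-1). \tag{14}$$
For $k_0=2$ this choice is $\lambda=(1+u)/2$, and the condition reads
$$(1+u)^2(2-q)\le4. \tag{15}$$
It holds wherever $q\ge1$, and also wherever $q\ge0$ and $u\le\sqrt2-1$.

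## 5. Pure Lovelock black holes

We now take $W=\psi^N-\Lambda$ with $N\ge2$, $n\ge2N$ and $\Lambda>0$, so that
$$f=1-r^2\Big(\frac M{r^\nu}+\Lambda\Big)^{1/N},\qquad T=Nr^{n-1}\psi^{N-1}. \tag{16}$$
Introduce
$$x=\frac{M}{M+\Lambda r^\nu}\in(0,1),\qquad s=-\frac{r\psi'}{\psi}=\frac{\nu x}{N},\qquad \beta=\frac{2N}{\nu}.$$
The variable $x$ decreases outwards, with $rx'=-\nu x(1-x)$. We find
$$g=su,\qquad \tau=n-1-(N-1)s,\qquad r\tau'=\frac{N-1}{N}\,\nu^2x(1-x). \tag{17}$$
Since $\tau>(\nu-2N)/N>0$, there is never a ghost. The sign of $q$ is that of
$$\sigma(s)\equiv\tau^2q=n(n-1)-3n(N-1)s+(N-1)(2N-1)s^2. \tag{18}$$

The metric function is determined by
$$u^N=\frac{M^\beta\Lambda^{1-\beta}}{x^\beta(1-x)^{1-\beta}}, \tag{19}$$
which is smallest at $x=\beta$, that is, at $s=2$. There are two horizons precisely when $M<M_{\rm ex}$, where $M_{\rm ex}^\beta\Lambda^{1-\beta}=\beta^\beta(1-\beta)^{1-\beta}$. This agrees with [13]. Every exterior contains the point $s=2$.

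At a horizon $g=s$ and $x=Mr^{2N-\nu}$. Subtracting the two equations $r^{-2N}=\Lambda+Mr^{-\nu}$ gives
$$x_h=\frac{1-\rho^{2N}}{1-\rho^\nu},\qquad x_c=\rho^{\nu-2N}x_h. \tag{20}$$
By (19), $x_h$ decreases and $x_c$ increases with $M$. Hence $\rho$ increases from $0$ to $1$ as $M$ goes from $0$ to $M_{\rm ex}$.

## 6. Stability of pure Lovelock black holes

### 6.1 The quadrupole

By (17), equation (11) becomes
$$Q=D\Big\{k\big[n-(N-1)(s_h+s_c)\big]-\tfrac12LD\Big\},\qquad D=s_h-s_c.$$
Write $\rho=e^{-\delta}$, $A=N\delta$ and $B=(\nu-2N)\delta/2$. Then $L=\coth(\delta/2)$, and (20) reads
$$x_{h,c}=\frac{\coth B\pm1}{\coth A+\coth B}.$$
Setting $k=k_2$, we obtain $Q=-\tfrac12D^2G(\delta)$ with
$$G(\delta)=\coth\frac\delta2-2N\coth N\delta+\Big[2(N-2)+\frac{4(N-1)}{n}\Big]\coth\frac{(\nu-2N)\delta}{2}. \tag{21}$$
The quadrupole grows whenever $G>0$.

The function $G$ is strictly decreasing, because $\sinh N\delta>2N\sinh(\delta/2)$ and the square bracket is positive. It tends to $+\infty$ as $\delta\to0$ and to $4(N-1)/n-3<0$ as $\delta\to\infty$. It therefore has a unique zero $\delta_1$. *For every $N\ge2$ and every $d$, all black holes with $\rho>e^{-\delta_1}$ are unstable.*

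We also need a bound that is uniform in $d$. Put $\xi=2N\delta$. Using $\coth(\delta/2)>2/\delta$ and $\coth B>1$, we get
$$G>4N\Big(\frac1\xi-\frac1{e^\xi-1}\Big)-4.$$
The expression in parentheses decreases with $\xi$, as $2\sinh(\xi/2)>\xi$. At $\xi=\ln6<9/5$ it exceeds $5/9-1/5>1/3$. Since $x_h>1-\rho^{2N}$, the condition $x_h\le5/6$ implies $\xi<\ln6$. Hence
$$N\ge3,\quad x_h\le\tfrac56\quad\Longrightarrow\quad\text{the quadrupole is unstable.} \tag{22}$$

### 6.2 Critical even dimensions

Equation (18) gives
$$\sigma(2)=(n-2N+1)(n-4N+4).$$
Every exterior contains $s=2$, so all black holes with $n<4N-4$ have the scalar eikonal instability. This covers $d=2N+2$ for every $N\ge3$.

For $N=2$ and $d=6$ we have $\sigma=3(s-2)^2$, and there is no scalar eikonal instability. Instead we split the range of $\rho$ in two.

* Equation (21) reduces to $G=2\coth(\delta/2)-4\coth2\delta$. This is positive when $(1+\rho)^2(1+\rho^2)>2(1+\rho^4)$. At $\rho=2/5$ the two sides are $2.2736$ and $2.0512$. Since $G$ is monotonic, the quadrupole is unstable for all $\rho\ge2/5$.
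* For $\rho\le2/5$, equation (20) gives $(1-x_h)^{-1}=\sum_{j=0}^4\rho^{-j}>64$. Thus $s_h>315/128>\sqrt6$. Here $r^2T''/T=2\tau^2-\sigma=6-s^2$, so $T''<0$ near the event horizon. This is the tensor instability of [13].

We conclude that *in $d=2N+2$ every pure Lovelock black hole with $N\ge2$ and $\Lambda>0$ is unstable.*

### 6.3 Orders and dimensions without stable black holes

The minimum of $\sigma$ and its position are
$$\sigma(s_0)=\frac{n\big[(5-N)n-4(2N-1)\big]}{4(2N-1)},\qquad s_0=\frac{3n}{2(2N-1)}. \tag{23}$$
So $\sigma\ge0$ for all $s$ exactly when $N=2$, $n\ge4$, or $N=3$, $n\ge10$, or $N=4$, $n\ge28$.

Suppose $N\ge3$ and $(N,d)$ is not in (1). Then $\sigma(s_0)<0$. By Sec. 6.2 we may assume $n\ge4N-4$, which implies $s_0>2$. The corresponding value of $x$ satisfies
$$x_0=\frac{3N}{4N-2}\cdot\frac{n}{n+1}<\frac56.$$
For $N\ge5$ this holds because the first factor is at most $5/6$. For $N=4$, $n\le27$, we have $x_0\le81/98$. For $N=3$, $n\le9$, we have $x_0\le81/100$.

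If $x_h>5/6$, then $x_c<\beta<x_0<x_h$. The exterior contains a point with $q<0$, and the black hole is unstable at large $\ell$. If $x_h\le5/6$, it is unstable at $\ell=2$ by (22). Together with the six-dimensional case, this shows that *outside the list (1) no mass is stable.*

### 6.4 Orders and dimensions with stable black holes

In the cases (1) we have $q\ge0$ by (23). We also have $\nu\ge3N$, so that $\tau>\nu/(3N)\ge1$. It follows that $r^2T''/T=\tau(\tau-1)+r\tau'>0$. Tensor and vector modes are therefore stable for every mass.

For scalar modes, (15) needs checking only where $q<1$. Since $1-q=(r\tau'-\tau)/\tau^2$, equation (17) shows that at such points
$$x(1-x)>\frac1{3(N-1)\nu},\qquad 1-q<9N(N-1)\,x. \tag{24}$$
Now use $x^\beta(1-x)^{1-\beta}\ge x(1-x)$ and $M_{\rm ex}^\beta\Lambda^{1-\beta}\le1$ in (19). At the same points this gives $u^N<3(N-1)\nu\,(M/M_{\rm ex})^\beta$. Hence $u\le\sqrt2-1$ there, provided that
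$$\Big(\frac{M}{M_{\rm ex}}\Big)^{2N/(d-1)}\le\frac{(\sqrt2-1)^N}{3(N-1)(d-1)}. \tag{25}$$
So *in the cases (1), every black hole satisfying (25) is stable in all three sectors.* With Secs. 6.1–6.3, this proves (A) and (B).

The bound (25) is simple but not optimal, and (14) does better in a given dimension. Take the lowest case, $N=2$ and $d=7$, with $k_0=12/5$. Here
$$\tau=4-s,\qquad q=3-\frac9\tau+\frac8{\tau^2}\ge\frac{15}{32},\qquad u^6=\frac{4\,(M/M_{\rm ex})^2}{s^2(3-s)}.$$
Condition (14) holds if $q\ge5/6$ or if $u\le0.69$. Where $q<5/6$ we have $1.1<s<2.75$, and so $u^6<2.12\,(M/M_{\rm ex})^2$. The black hole is therefore stable for $M\le M_{\rm ex}/5$. On the other side, $G>0.13$ at $\rho=0.55$, where $M/M_{\rm ex}<0.63$. The black hole is therefore unstable for $M\ge2M_{\rm ex}/3$.

### 6.5 Large dimensions

Fix $N\in\{2,3,4\}$ and $v=\rho^2<1$, and let $n\to\infty$. By (17) and (20),
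$$x_h\to1-v^N,\qquad g_h\to\infty,\qquad \frac{\tau_h}{g_h}\to z\equiv\frac{1+(N-1)v^N}{1-v^N},$$
while $g_c\to0$, $\tau_cg_c\to0$ and $k_2\to2$. The threshold will be decided by the sign of
$$\Delta\equiv2z(1-v)-(1+v)=\frac{(1-v)^2}{1-v^N}\Big[1-\sum_{j=1}^{N-1}(2j-1)v^j\Big]. \tag{26}$$

*The case $\Delta<0$.* Choose $\alpha=2r_h$ and $\gamma=1+v$ in (10), with $k=k_2$. Then
$$Q\to(1+v)^2-2(1+v)+2z(1-v)^2=(1-v)\Delta.$$
The quadrupole is thus unstable for all large $d$.

*The case $\Delta>0$.* We apply Sec. 4.2 with $k_0=2$, building $\lambda$ from two pieces that meet at a small value $x=x_1$.

On compact subsets of $0<x<1$, and together with their $x$-derivatives,
$$u\to\bar u=\frac{v}{(1-x)^{1/N}},\qquad \frac g\tau\to w=\frac{x\bar u}{N-(N-1)x},\qquad q\to\bar q=1-\zeta+\frac{\zeta^2}{N-1},$$
where $\zeta=(N-1)x/[N-(N-1)x]$ lies in $(0,N-1)$. In particular $1/4\le\bar q\le1$. The exact relations $r(g/\tau)'=-g(2-q)-g/\tau$ and $ru'=2u-g$ give $dw/d\bar u=2-\bar q$ in the limit. Also $w=1/z$ at $\bar u=1$. Define
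$$y=\frac{1/z-w}{1-\bar u}=\frac1{1-\bar u}\int_{\bar u}^1(2-\bar q)\,d\bar u. \tag{27}$$
This function is smooth across $\bar u=1$ and lies in $[1,7/4]$. It obeys $y-(1-\bar u)\,dy/d\bar u=2-\bar q$.

On $x_1\le x\le x_h$ take $\lambda=1/(y+\eta)$ with $0<\eta<1/4$, so that $\lambda>1/2$. On this interval $g$ and $\tau$ are of order $n$. Hence (13) gives, uniformly,
$$\frac Fg\to\lambda-(2-\bar q)\lambda^2+(1-\bar u)\frac{d\lambda}{d\bar u}=\eta\lambda^2>0.$$

On $x_c\le x<x_1$ take $\lambda=(1+u)/2$, for which we need (15). Where $q<1$, equation (24) gives $x>1/(9\nu)$. By (19),
$$u^N=\Big(\frac{x_h}{x}\Big)^\beta\Big(\frac{1-x_h}{1-x}\Big)^{1-\beta}\le(9\nu)^\beta\Big(\frac{1-x_h}{1-x_1}\Big)^{1-\beta}\to\frac{v^N}{1-x_1}.$$
At the same points $2-q<1+9N(N-1)x_1$. Since $v<1$, condition (15) holds if $x_1$ is small and $n$ is large.

It remains to check the jump at $x_1$. As $x_1,\eta\to0$, the inner value of $\lambda$ tends to $z(1-v)$. The large-$n$ limit of the outer value tends to $(1+v)/2$, which is smaller because $\Delta>0$. We may therefore fix $x_1$ and $\eta$ so small that, for all large $n$, the jump is downwards and $F\ge0$ on both pieces. All scalar modes are then stable, as are the tensor and vector modes by Sec. 6.4.

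This proves (C). The limiting thresholds are:

| $N$ | stable for large $d$ when | threshold in $r_h/r_c$ |
|---|---|---|
| 2 | $\rho^2<1$ | $1$ |
| 3 | $\rho^2+3\rho^4<1$ | $\sqrt{(\sqrt{13}-1)/6}\approx0.659$ |
| 4 | $\rho^2+3\rho^4+5\rho^6<1$ | $\approx0.603$ |

For $N=2$ the unstable range of Sec. 6.1 exists in each dimension, but shrinks to $\rho=1$ as $d\to\infty$.

## 7. Comparison with EGB gravity and with $\Lambda=0$

The two conditions of Sec. 4 meet when the horizons merge, in any Lovelock theory. In that limit $g\to2$, $LD/2\to2\tau$ and $(\tau_hg_h-\tau_cg_c)/D\to\tau q-1$. So (11) gives $Q/D\to\tau(k_2q-2)$. On the other hand, (14) with $u=1$ and $k_0=k_2$ reads $k_2q\ge2$. The scalar threshold at the degenerate horizon is therefore exactly $q=n/(n+1)$.

This allows an independent check. In the normalization of [11], EGB gravity has $T\propto r^{n-1}(1+\tilde\alpha\psi)$ with $\tilde\alpha=(n-1)(n-2)\alpha_{\rm GB}$. Let $X=\tilde\alpha/(r_h^2+\tilde\alpha)$. At the degenerate horizon $\tau=n-1-2X$ and $\tau^2q=n(n-1)-6nX+12X^2$. The threshold is then the smaller root of
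$$(4n+6)X^2-n(n+5)X+n(n-1)=0.$$
For $d=6,7,8$ this gives $\alpha_{\rm GB}/r_h^2=0.1455,\ 0.1093,\ 0.0896$. The time-domain values in Table I of [11] are $0.146,\ 0.109,\ 0.089$.

For pure Lovelock gravity with $\Lambda=0$, the quantity $\tau=(\nu-2N)/N$ is constant and $q=1+1/\tau$. So (15) holds, and stability reduces to $T''\ge0$, that is, $d\ge3N+1$, as stated in [14]. If such a pair $(N,d)$ is not in (1), an arbitrarily small positive $\Lambda$ makes the black hole unstable. The reason is that the region $q<0$ lies at radii of order $(M/\Lambda)^{1/\nu}$, and recedes to infinity as $\Lambda\to0$.

## 8. Conclusion

We have classified the orders and dimensions in which pure Lovelock gravity with $\Lambda>0$ has a mode stable spherical black hole. For $N\ge2$ they are exactly those in (1). The critical dimension $d=2N+2$ is never among them. The tensor calculation of [13] is correct, but scalar modes grow throughout the window it leaves open.

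In fact $\Lambda$ never stabilizes these black holes, since every pair in (1) is already stable at $\Lambda=0$. Where stability survives, it is the light black holes that keep it, and those near $M_{\rm ex}$ are always unstable.

Two limitations remain. At finite $d$ in the list (1), our bounds leave an intermediate range of masses undecided, and we have not shown that it contains only one transition. The bounds meet in the limit $d\to\infty$. Also, stability here means the absence of exponentially growing linear modes; we make no claim about decay or nonlinear evolution.

## Appendix. The deformed potential

Let $\Pi=-rp'/p$. For any function $\theta$, expanding the square and the derivative shows that
$$r^2fp\,\chi'^2-krp'\chi^2=\frac pf(rf\chi'+k\theta\chi)^2-(krp\,\theta\chi^2)'+kp\,\mathcal R\,\chi^2,$$
where
$$\mathcal R=(1-\theta)\Pi+\theta+r\theta'-\frac{k\theta^2}{f}.$$
For $\theta=f/(f+b)$, using $rf'=g-2+2f$, we find
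$$(f+b)^2\mathcal R=b\,(b\Pi+g-2)+f\,(b\Pi+3b-rb'-k+f).$$
Now set $b=\lambda a/\tau$. From (8), $ra'=-\tau g$ and $-r\tau'/\tau^2=q-1-1/\tau$, we obtain
$$b\Pi=\lambda(aq-2g),\qquad b\Pi-rb'=2\lambda(k-1)+\frac a\tau(\lambda-r\lambda').$$
Substitution gives $(f+b)^2\mathcal R=aF/\tau$, which proves (12) and (13).

Finally, let $K=k-1$ and $\lambda=(K+u)/(2K)$. The term proportional to $\tau$ in (13) vanishes, and $r\lambda'=(2u-g)/(2K)$. With $f=1-u$ and $a=g+2K$, the remaining terms give
$$F=\lambda^2aq+\frac{a\,(K-2Ku-u^2)}{2K^2}=\frac{a}{4K^2}\Big[2K(K+1)-(K+u)^2(2-q)\Big].$$
This proves (14).

## References

[1] D. Lovelock, J. Math. Phys. **12** (1971) 498.

[2] N. Dadhich, The gravitational equation in higher dimensions, arXiv:1210.3022.

[3] R.-G. Cai and N. Ohta, Phys. Rev. D **74** (2006) 064001.

[4] H. Kodama and A. Ishibashi, Prog. Theor. Phys. **110** (2003) 701; A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110** (2003) 901.

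[5] G. Dotti and R. J. Gleiser, Phys. Rev. D **72** (2005) 044018; R. J. Gleiser and G. Dotti, Phys. Rev. D **72** (2005) 124002.

[6] T. Takahashi and J. Soda, Prog. Theor. Phys. **124** (2010) 911, arXiv:1008.1385.

[7] T. Takahashi and J. Soda, Prog. Theor. Phys. **124** (2010) 711, arXiv:1008.1618.

[8] H. Reall, N. Tanahashi and B. Way, Class. Quantum Grav. **31** (2014) 205005.

[9] R. A. Konoplya and A. Zhidenko, The portrait of eikonal instability in Lovelock theories, arXiv:1705.01656.

[10] R. Gannouji, J. Riffo Valdés, M. Rozas-Rojas and L. Tapia Pérez, Penrose limit and the stability of Lovelock black holes, arXiv:2612.00277.

[11] M. A. Cuyubamba, R. A. Konoplya and A. Zhidenko, Quasinormal modes and a new instability of Einstein-Gauss-Bonnet black holes in the de Sitter world, arXiv:1604.03604.

[12] B. Chen and P.-C. Li, Instability of charged Gauss-Bonnet black hole in de Sitter spacetime at large $D$, arXiv:1607.04713.

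[13] R. Gannouji and N. Dadhich, Class. Quantum Grav. **31** (2014) 165016, arXiv:1311.4543.

[14] R. Gannouji, Y. Rodríguez Baez and N. Dadhich, Pure Lovelock black hole in the dimension, $d=3N+1$, is stable, arXiv:1907.09503.

[15] D. G. Boulware and S. Deser, Phys. Rev. Lett. **55** (1985) 2656; J. T. Wheeler, Nucl. Phys. B **273** (1986) 732.
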